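# Range of unstable scales in creeping flows of polymer solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Groisman and Steinberg observed elastic turbulence over about a decade of scales and suggested that no macroscopic length limits this range from below. We treat this question rigorously for the Oldroyd-B model without inertia or stress diffusion. The answer is different in the bulk and at a wall. (i) At any Weissenberg number, a flow with bounded stress and derivatives is determined by finitely many large-scale modes together with the harmonic part of its pressure. In a periodic box this part vanishes, and invariant sets obeying such bounds are finite-dimensional. (ii) Near a wall there need be no smallest unstable scale. For every gap ratio and viscosity ratio, a suitable periodic rotation of the inner cylinder makes Couette–Taylor flow unstable at *every* sufficiently large azimuthal wavenumber. The growth rates have a lower bound that is independent of the wavenumber and quadratic in the mean Weissenberg number. This instability is purely elastic, needs no curvature, and persists in the nonlinear equations.

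## I. Introduction.

A turbulent flow involves many scales, but in a Newtonian fluid their range is finite. Below the dissipation length, viscosity makes the small eddies follow the large ones. Mathematically, this is expressed by a finite number of determining modes [1].

A polymer solution can be turbulent without inertia. We describe it by the Oldroyd-B model, with time measured in relaxation times $\lambda$ and stress in units of $\eta_s/\lambda$. At zero Reynolds number the velocity $u$, the pressure $p$ and the positive definite conformation tensor $C$ obey

$$\Delta u+g\,\mathrm{div}\,C+f=\nabla p,\qquad \mathrm{div}\,u=0, \tag{1}$$

$$(\partial_t+\mathcal L_u+1)C=I,\qquad \mathcal L_uS=u\cdot\nabla S-(\nabla u)S-S(\nabla u)^T. \tag{2}$$

Here $(\nabla u)_{ij}=\partial_ju_i$, $f$ is a given force, and $g=\eta_p/\eta_s>0$ is the ratio of polymer to solvent viscosity. Relaxation in (2) acts at the same rate on all scales.

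Purely elastic instability of Couette–Taylor (CT) flow was identified by Larson, Shaqfeh and Muller [2]. Groisman and Steinberg [3] then found elastic turbulence in three curvilinear flows, with power-law spectra spanning about a decade. In two of them the spectra were steep, so that the largest eddies dominated the deformation. They also noted that the local Weissenberg number does not decrease at small scales or near a wall. They suggested that there may be no dissipation length, and asked why the wall layer appears stable.

Later work addressed parts of this problem. Fouxon and Lebedev [4] derived steep spectra by treating the small scales as passive; see [5] for a recent theory of the exponents. Plan, Gupta, Vincenzi and Gibbon [6] estimated the dimension of an assumed two-dimensional attractor. Their analysis uses stress diffusion and a nonzero Reynolds number, and leaves the creeping case open. Pražák [7] constructed a finite-dimensional attractor for a related model, also with stress diffusion.

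At a flat wall in steady shear there are short-wave modes, found by Gorodtsov and Leonov [8]. They are damped in a Maxwell fluid, and the computed Oldroyd-B spectra are also stable [9]. Short-wave instabilities have been obtained by adding wall slip [10], stress diffusion [11] or a yield stress [12]. Time-periodic flows have been studied numerically, in connection with the hoop-stress instability [13] and the Tollmien–Schlichting wave [14].

This leaves open whether Eqs. (1,2) alone can excite arbitrarily small scales. We prove that in a regular flow they cannot do so in the bulk, and that they can at a no-slip wall. To our knowledge, both statements are new.

Section II collects the tools. Section III treats the bulk (Theorem 1), Section IV a flat wall (Theorem 2), and Section V the CT flow (Theorem 3). Section VI discusses the scope of the results.

## II. Theoretical considerations.

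Let $\Omega$ be a periodic box or a smooth bounded domain in dimension $d=2$ or $3$. On walls the velocity is prescribed and tangential. In the box its mean is zero. Pressures have zero mean, $\|\cdot\|$ is the $L^2$ norm, and $K$ denotes constants.

Take two solutions with the same driving, and put $D=\tilde C-C$, $w=\tilde u-u$, $q=\tilde p-p$. Then

$$\Delta w+g\,\mathrm{div}\,D=\nabla q,\qquad \mathrm{div}\,w=0,\qquad w|_{\partial\Omega}=0, \tag{3}$$

$$(\partial_t+\mathcal L_u+1)D=-\mathcal L_w\tilde C. \tag{4}$$

The *linearized equations* are (3,4) with $\tilde C$ replaced by $C$. The standard Stokes estimate reads

$$\|w\|_{H^1}+\|q\|\le K\|D\|. \tag{5}$$

The right side of the linearized equation (4) is therefore a bounded operator on $L^2$. So that equation is well posed in $L^2$, and smooth data give smooth solutions.

We use standard Fredholm theory [15]. A bound $\|v\|\le K\|Nv\|+\|N'v\|$ with $N'$ compact makes $N$ semi-Fredholm. The index is constant along continuous semi-Fredholm families. A holomorphic Fredholm family on a connected set, if invertible at one point, is invertible except at isolated points.

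**Lemma 1.** *Let $N(z)$ be a holomorphic family of Fredholm operators of index zero near a closed disc. Suppose that $\|N(z)v\|\ge c\|v\|$ for all $v$ and all $z$ on the boundary circle, with $c>0$. Suppose also that $\|N(z_0)v_0\|<c\|v_0\|$ for some $v_0$ and some $z_0$ in the disc. Then $N(z)$ has a nontrivial kernel somewhere in the disc.*

*Proof.* Otherwise $N(z)^{-1}$ is holomorphic, and the maximum principle bounds its norm by $1/c$ at $z_0$. ∎

## III. Flow in the bulk.

### A. Set-up and results.

We assume that, for some $B\ge2$ and all $t\ge0$,

**(H)** the solutions are smooth, $B^{-1}I\le C,\tilde C\le BI$, and the space derivatives of $u,C,\tilde C$ of order at most two are bounded by $B$.

No smallness is required of $B$ or $g$.

Let $P_\ell$ project, componentwise, onto the eigenfunctions of $-\Delta$ (Neumann or periodic) with eigenvalue at most $\ell^{-2}$. Then $\|v-P_\ell v\|\le\ell\|\nabla v\|$. Let $h$ be the orthogonal projection of $q$ onto harmonic functions. In the box, $h=0$.

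**Theorem 1.** *Under (H) there are $\ell_0$ and $K$, depending only on $\Omega,g,B$, such that for $\ell\le\ell_0$*

$$\|D(t)\|^2\le Ke^{-t/2B}\|D(0)\|^2+K\int_0^te^{-(t-s)/2B}\big(\|P_\ell w\|^2+\|P_\ell q\|^2+\|h\|^2\big)\,ds. \tag{6}$$

*The same estimate holds for the linearized equations.*

In particular, two flows converge to each other if their large-scale velocities, large-scale pressures and harmonic pressures do.

**Corollary.** *In a periodic box with a steady force, any set of conformation fields that is mapped onto itself by the evolution, and whose solutions satisfy (H) with a common $B$, has finite box dimension in $L^2$.*

### B. Proofs.

#### 1. Distance between two stress fields.

Put $G=C^{-1}$, $\tilde G=\tilde C^{-1}$, $H=G+\tilde G$, and

$$j=\mathrm{tr}(GD\tilde GD)=\mathrm{tr}(G\tilde C+\tilde GC)-2d,\qquad J=\int j\,dx.$$

Then $B^{-2}|D|^2\le j\le B^2|D|^2$. Up to a factor, $j$ is the symmetrized relative entropy of two Gaussian distributions. Relative entropy has been used for this model in [16,17].

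The variation of $j$ is

$$\mathrm{tr}[(G-\tilde GC\tilde G)\,\delta\tilde C]+\mathrm{tr}[(\tilde G-G\tilde CG)\,\delta C].$$

We insert Eq. (2) for both flows, differentiating along $u$.

- The stretching terms give $2\,\mathrm{tr}[(\tilde CG-C\tilde G)\nabla w]$, and $\tilde CG-C\tilde G=DH$.
- The terms $-C$ and $-\tilde C$ cancel.
- The terms $I$ give $-\mathrm{tr}[(G^2-\tilde G^2)D]$, and $G^2-\tilde G^2=G^2D\tilde G+GD\tilde G^2$.
- The remaining term $-w\cdot\nabla\tilde C$ is multiplied by $G-\tilde GC\tilde G=HD\tilde G$.

Hence

$$(\partial_t+u\cdot\nabla)j=2D:(H\nabla w)-\mathrm{tr}(G^2D\tilde GD+GD\tilde G^2D)-\mathrm{tr}(HD\tilde G\;w\cdot\nabla\tilde C). \tag{7}$$

The gradient of $u$ has dropped out, and the middle term is at most $-2j/B$. For the linearized equations, differentiating $j=\mathrm{tr}(GDGD)$ gives (7) with $\tilde C=C$.

Testing (3) with $Hw$ gives

$$g\!\int\! D:(H\nabla w)=-\!\int\!\nabla w:(H\nabla w)+\!\int\! q\,\mathrm{tr}(H\nabla w)-\!\int(\nabla w+gD-qI)_{ik}\,(\partial_kH_{il})\,w_l .$$

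The first term on the right is nonpositive. By (5), the others are at most $K(\|q\|+\|w\|)\sqrt J$. Therefore

$$\dot J+J/B\le K(\|q\|^2+\|w\|^2). \tag{8}$$

In particular $\dot J\le KJ$, so smooth solutions are unique.

#### 2. The pressure.

Let $D^0$ solve $(\partial_t+\mathcal L_u+1)D^0=0$ with $D^0(0)=D(0)$. Put $J_0=\int\mathrm{tr}(GD^0GD^0)$. The linearized identity (7) with $w=0$ gives $\dot J_0\le-2J_0/B$.

For symmetric $S$ and solenoidal $v$, direct differentiation gives

$$\mathrm{div\,div}\,\mathcal L_vS=v\cdot\nabla\,\mathrm{div\,div}\,S-\partial_l(S_{ik}\partial_i\partial_kv_l).$$

Since $\mathrm{div}\,w=0$, we also have

$$\partial_l(\tilde C_{ik}\partial_i\partial_kw_l)=\partial_i(\partial_l\tilde C_{ik}\,\partial_kw_l)-\partial_l(\partial_i\tilde C_{ik}\,\partial_kw_l).$$

So $\pi=\mathrm{div\,div}(D-D^0)$ satisfies $(\partial_t+u\cdot\nabla+1)\pi=\mathrm{div}\,F$, with

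$$|F|\le K(|D|+|D^0|+|w|+|\nabla w|).$$

Define a vector field $\zeta$ by

$$(\partial_t+u\cdot\nabla+1)\zeta-(\nabla u)\zeta=F,\qquad\zeta(0)=0.$$

Taking the divergence shows that $\pi=\mathrm{div}\,\zeta$. Equation (2) gives

$$(\partial_t+u\cdot\nabla)(\zeta\cdot G\zeta)=-\zeta\cdot G\zeta-|G\zeta|^2+2\zeta\cdot GF.$$

Thus $Z=\int\zeta\cdot G\zeta$ obeys

$$\dot Z+Z/2\le K_1(J+J_0). \tag{9}$$

The orthogonal complement of the harmonic functions is $\Delta H^2_0$, so $q=h+\Delta\phi$ with $\phi\in H_0^2$ (periodic in the box). By (3),

$$\Delta^2\phi=g\,\mathrm{div\,div}\,D^0+g\,\mathrm{div}\,\zeta.$$

Split $\phi=\phi_0+\phi_1$ according to the two sources. Testing with $\phi_0$ gives $\|\Delta\phi_0\|\le g\|D^0\|$. Elliptic regularity gives $\|\phi_1\|_{H^3}\le K\|\zeta\|$. Consequently

$$\|q\|\le\|P_\ell q\|+\|h\|+g\|D^0\|+K\ell\|\zeta\|,\qquad \|w\|\le\|P_\ell w\|+K\ell\|D\|.$$

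#### 3. Conclusion of the proof.

Let $\mathcal O$ be the sum of the three squared norms under the integral in (6). Then (8) becomes

$$\dot J+J/B\le K_2\,[\mathcal O+J_0+\ell^2(J+Z)].$$

Choose $\beta=1/(4BK_1)$ and $\ell_0^2=\min\{1/(4BK_2),\ \beta/(4K_2)\}$, and put

$$Y=J+\beta Z+B(K_2+\beta K_1)J_0 .$$

Adding the three differential inequalities gives $\dot Y\le-Y/(2B)+K_2\mathcal O$. Integration yields (6). ∎

#### 4. Proof of the Corollary.

We use a standard covering argument [18]. By (6), for a fixed large $t_*$,

$$\|D(t_*)\|\le\tfrac12\|D(0)\|+K\|(P_\ell w,P_\ell q)\|_{L^2(0,t_*)}.$$

The pair $(P_\ell w,P_\ell q)$ depends linearly on finitely many Fourier coefficients of $D$. By (4), (5) and $\dot J\le KJ$, its $H^1(0,t_*)$ norm is at most $K\|D(0)\|$.

The embedding $H^1(0,t_*)\subset L^2(0,t_*)$ is compact. Hence the time-$t_*$ image of any subset of diameter $\varrho$ is covered by $n$ subsets of diameter $3\varrho/4$, with $n$ independent of $\varrho$. Iteration and invariance bound the dimension by $\ln n/\ln(4/3)$. ∎

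## IV. Shear flow near a flat wall.

### A. Set-up and result.

The only term in (6) that is not a large-scale quantity is $h$. We now show that it can drive an instability.

Take $u=\gamma(t)\,y\,e_x$ in the half-plane $y>0$, with $\gamma$ smooth and $T$-periodic. The periodic conformation tensor is uniform in space, with $C_{yy}=1$ and

$$\dot C_{xy}+C_{xy}=\gamma,\qquad \dot N+N=1+C_{xy}^2,\qquad N=C_{xx}-C_{xy}^2. \tag{10}$$

Consider linearized planar disturbances proportional to $e^{ikx}$, with $D,q\in L^2(0,\infty)$ and $w\in H_0^1(0,\infty)$. The problem contains no length, so all $k>0$ are equivalent and we set $k=1$. We call this the *flat problem*. Its Floquet multipliers are the eigenvalues of the period map $D(0)\mapsto D(T)$.

We superpose a periodic strain on a steady shear with Weissenberg number $W$:

$$\gamma(t)=W+\frac{d}{dt}\Phi(\omega t),\qquad \Phi(s)=\frac{b\sin2\pi s}{1+\delta+\cos2\pi s},\qquad T=\frac1\omega. \tag{11}$$

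**Theorem 2.** *Fix $b$ sufficiently large, and then $\delta>0$ sufficiently small. For every $g>0$ there is $W_0$ such that, if $W\ge W_0$ and $\omega\ge W_0W^2$, the flat problem has a multiplier $z_0$ with*

$$\frac{\ln|z_0|}{T}>\frac{gW^2}{4b^2}. \tag{12}$$

The waveform $\Phi$ does not depend on $g$, $W$ or $\omega$.

### B. Proof.

#### 1. A scalar equation.

Let $A$ be the integral operator on $(0,\infty)$ with kernel

$$A(y,y')=\tfrac12e^{-|y-y'|}-(\tfrac12+y)\,e^{-y-y'}. \tag{13}$$

It is bounded from $L^2$ to $H^2$. The function $\psi=gAQ$ satisfies $\psi(0)=\psi'(0)=0$ and

$$(1-\partial_y^2)\psi=gQ-2ge^{-y}\int_0^\infty e^{-y'}Q\,dy'. \tag{14}$$

The next reduction is a time-dependent form of the factorization used in [8,9].

**Lemma 2.** *Every multiplier $z$ with $|z|>1$ of the equation*

$$(\partial_t+i\gamma y+1)Q=-g\,(C_{xx}-2iC_{xy}\partial_y-\partial_y^2)\,AQ \tag{15}$$

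*in $L^2(0,\infty)$ is a multiplier of the flat problem.*

*Proof.* Let $Q(t+T)=zQ(t)$, $Q\ne0$. Restore the factor $e^{ix}$, and put $\psi=gAQ$ and $w=\nabla^\perp\psi=(\partial_y\psi,-\partial_x\psi)$. Equation (15) then reads $(\partial_t+u\cdot\nabla+1)Q=C:\nabla\nabla\psi$.

Solve
$$(\partial_t+u\cdot\nabla+1)\varphi-(\nabla u)\varphi=C\nabla\psi$$
by Duhamel's formula from $t=-\infty$. The integral converges in $H^1$, because $\psi$ decays exponentially in the past and shear causes only polynomial growth. Clearly $\varphi(t+T)=z\varphi(t)$.

Both $\mathrm{div}\,\varphi$ and $Q$ solve the same damped transport equation and decay in the past, so they are equal. Put $X_{il}=(\nabla^\perp\varphi_l)_i$. Applying $\nabla^\perp$ to the equation for $\varphi$ gives $(\partial_t+\mathcal L_u+1)X=(\nabla w)C$. Hence $D=X+X^T$ satisfies the linearized equation (4).

Moreover $\mathrm{div}\,D=\nabla^\perp Q$, so $D\neq0$. Finally, $\Delta w+g\,\mathrm{div}\,D=\nabla^\perp(\Delta\psi+gQ)$. By (14) this is a multiple of $\nabla^\perp e^{ix-y}=\nabla(ie^{ix-y})$, which gives (3). ∎

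#### 2. An unstable eigenvalue.

Let $A_b$ be the operator with kernel $e^{-b|y-y'|}A(y,y')$. It will arise as a time average.

**Lemma 3.** *For all large $b$, the operator $A_b$ on $L^2(0,\infty)$ has an eigenvalue $-\sigma_b$, where $4b^2\sigma_b\to1$ as $b\to\infty$.*

*Proof.* In this proof $x=y-y'$. Put $\varepsilon(y)=\frac12-(\frac12+y)e^{-2y}$. This function increases from $0$ to $\frac12$, and $\varepsilon\le y^2$, with $\varepsilon/y^2\to1$ as $y\to0$. The kernel (13) equals $\varepsilon(y)e^x-\mathbf 1_{x>0}\sinh x$. So $A_bQ=\varepsilon F_3-F_2$, where

$$F_1=\int_0^ye^{-(b-1)x}Q\,dy',\qquad F_2=\int_0^ye^{-bx}\sinh x\;Q\,dy',\qquad F_3=\int_0^\infty e^{-b|x|+x}Q\,dy'.$$

The equation $A_bQ=-\sigma Q$ becomes

$$\begin{aligned}F_1'&=-(b-1)F_1+(F_2-\varepsilon F_3)/\sigma,\\ F_2'&=F_1-(b+1)F_2,\\ F_3'&=(b+1)F_3-2bF_1,\end{aligned}\qquad F_1(0)=F_2(0)=0. \tag{16}$$

Conversely, a nonzero exponentially decaying solution of (16) gives the eigenfunction $Q=(F_2-\varepsilon F_3)/\sigma$.

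*Rescaling.* Put $c=2b+2$, $\mathcal Jv=c\int_0^ye^{-cx}v\,dy'$, and

$$(F_1,F_2,F_3)=e^{(b+1)y}\Big(-\frac{v'}{2b},\ -\frac{\mathcal Jv'}{2bc},\ v\Big).$$

Then (16) reduces to

$$-\sigma(v''+2bv')+\mathcal Jv'/c+2b\varepsilon v=0,\qquad v'(0)=0.$$

We use $\mathcal Jv'=v'-(\mathcal Jv')'/c$ and substitute

$$\eta=(bc^2)^{-1/4},\qquad y=\eta\xi,\qquad \sigma=\frac{\nu}{c^2},\qquad \nu=1+\frac1b+\frac{2\kappa}{b\eta}.$$

With primes now denoting $d/d\xi$, the equation is

$$-[(\nu+\mathcal J)v']'-4\kappa v'+2Vv=0,\qquad v'(0)=0,\qquad V=\varepsilon(\eta\xi)/\eta^2. \tag{17}$$

For bounded $\kappa$ and $b\to\infty$ we have $\nu\to1$, and $V\to\xi^2$ locally uniformly, with $V\le\xi^2$. The operator $\mathcal J$ is a truncated convolution with symbol $c\eta/(c\eta+ik)$, and $c\eta\to\infty$. So $\|\mathcal J\|\le1$ and $\mathrm{Re}\,\mathcal J\ge0$, and both $\mathcal J$ and $\mathcal J^*$ tend strongly to $I$.

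*The limit problem.* The limit of (17) is

$$v''+2\kappa v'=\xi^2v,\qquad v'(0)=0. \tag{18}$$

The decaying solution of the differential equation is $e^{-\kappa\xi}U(\kappa^2/2,\sqrt2\,\xi)$, where $U$ is the parabolic cylinder function. All solutions independent of it grow like $e^{\xi^2/2+O(\xi)}$. We use the values [19]

$$U(a,0)=\frac{\sqrt\pi\;2^{-a/2-1/4}}{\Gamma(\frac34+\frac a2)},\qquad U'(a,0)=-\frac{\sqrt\pi\;2^{-a/2+1/4}}{\Gamma(\frac14+\frac a2)}.$$

They show that (18) has a nonzero $H^1$ solution exactly when

$$E(\kappa)=\frac{2}{\Gamma\big(\frac{1+\kappa^2}4\big)}+\frac{\kappa}{\Gamma\big(\frac{3+\kappa^2}4\big)}=0.$$

The function $E$ is entire, of order at most two, and $E(0)>0$. If it had no zero, Hadamard's theorem would make it the exponential of a polynomial of degree at most two. But by Stirling's formula it decays faster than every Gaussian as $\kappa\to+\infty$.

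So $E$ has a zero $\kappa_0$. Let $v_0$ be the corresponding solution. Fix a closed disc centred at $\kappa_0$ that contains no other zero.

*Persistence.* Define $N_b(\kappa):H^1\to(H^1)^*$ by

$$\langle N_b(\kappa)v,\chi\rangle=\int_0^\infty\big[(\nu+\mathcal J)v'\bar\chi'-4\kappa v'\bar\chi+2Vv\bar\chi\big]\,d\xi .$$

Its kernel consists of the $H^1$ solutions of (17). For large $b$ we have $\mathrm{Re}\,\nu\ge3/4$, and $4|\kappa||v'||v|\le\frac14|v'|^2+16|\kappa|^2|v|^2$. Since $V$ is increasing and tends to $\xi^2$, there are fixed $\xi_0$ and $K$ such that, throughout the disc,

$$\mathrm{Re}\langle N_b(\kappa)v,v\rangle\ge\tfrac12\|v\|_{H^1}^2-K\int_0^{\xi_0}|v|^2\,d\xi. \tag{19}$$

Hence $N_b(\kappa)$ is Fredholm of index zero.

It is also bounded below on the boundary circle, uniformly for large $b$. Otherwise there are $b\to\infty$, points $\kappa_b\to\kappa$ on the circle, and unit vectors $v_b$ with $N_b(\kappa_b)v_b\to0$. By (19) and Rellich's theorem, a subsequence has a nonzero weak limit. That limit solves (18), contradicting $E(\kappa)\ne0$.

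On the other hand, $N_b(\kappa_0)v_0\to0$, because $v_0$ decays like a Gaussian. Lemma 1 therefore gives a nonzero $H^1$ solution of (17) for some $\kappa$ in the disc. The corresponding $\sigma_b=\nu/c^2$ satisfies $4b^2\sigma_b\to1$.

*Decay.* The resulting solution of (16) lies in $e^{(b+1)y}L^2$. The coefficients of (16) converge exponentially as $y\to\infty$. The limiting system, with $\varepsilon=\frac12$, has the distinct exponents $1-b$ and $\pm\mu$, where

$$\mu^2=(b+1)^2+(b+1)/\sigma_b,\qquad \mu=(2+o(1))\,b^{3/2}.$$

By Levinson's theorem [20], (16) has a basis of solutions asymptotic to those of the limiting system. Since $\mathrm{Re}\,\mu>b+1$, our solution has no growing component. It therefore decays exponentially. ∎

#### 3. Averaging over the modulation.

Let $A^a=e^{iay}Ae^{-iay}$, whose kernel is $e^{ia(y-y')}A(y,y')$. The kernel (13) is an integrable convolution kernel plus a Hilbert–Schmidt kernel. If we multiply it by uniformly bounded functions of $y-y'$ that converge pointwise, the operators therefore converge in norm. In particular, $a\mapsto A^a$ is uniformly continuous in norm.

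As $\delta\to0$ we have $\Phi(s)\to b\tan\pi s$ almost everywhere, and $\int_0^1e^{ixb\tan\pi s}ds=e^{-b|x|}$. Hence

$$\bar A=\int_0^1A^{\Phi(s)}\,ds\ \longrightarrow\ A_b\quad\text{in norm}.$$

Both $\bar A$ and $A_b$ are compact perturbations of nonnegative self-adjoint operators, so their eigenvalues in the left half-plane are isolated. By Lemmas 1 and 3, we can fix $b$ and then $\delta$ so that $\bar A$ has an eigenvalue $-\sigma$ with $\mathrm{Re}\,\sigma>1/(5b^2)$.

It suffices to prove (12) eventually along any sequence with $W\to\infty$ and $\omega/W^2\to\infty$. Equation (10) gives $C_{xy}=W+\Phi(\omega t)-\Psi$, where $\dot\Psi+\Psi=\Phi(\omega t)$ and so $|\Psi|\le\max|\Phi|$. Uniformly in $\omega$, it follows that

$$C_{xy}=W+O(1),\qquad C_{xx}=2W^2+O(W).$$

Put $\tau=2gW^2t$. The period in $\tau$ is $\tau_0=2gW^2/\omega\to0$. Let $n=\lceil1/\tau_0\rceil$, so that $n\tau_0\to1$ and $\alpha=WnT\to0$. Substitute $Q=e^{-i[Wt+\Phi(\omega t)]y}\hat Q$ in (15). For $0\le\tau\le n\tau_0$ we obtain

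$$\partial_\tau\hat Q=-\big[A^{\Phi(\tau/\tau_0)}+o(1)\big]\hat Q,$$

with the error measured in operator norm.

The primitive of $A^{\Phi(\tau/\tau_0)}-\bar A$ is $O(\tau_0)$. After one integration by parts in Duhamel's formula, the period map $M$ of (15) therefore satisfies

$$M^n=e^{-i\alpha y}\big[e^{-\bar A}+o(1)\big]. \tag{20}$$

The factor $e^{-i\alpha y}$ tends to $I$ only strongly, so a further step is needed. By Duhamel's formula, $e^{-\bar A}=S+S'$ with $\|S\|\le1$ and $S'$ compact. Choose a disc centred at $e^\sigma$, lying in $|z|>e^{1/(6b^2)}$, with no eigenvalue of $e^{-\bar A}$ on its boundary. On this disc $z-M^n$ is eventually Fredholm of index zero.

Suppose that $(z_n-M^n)Q_n\to0$ along a subsequence, with $z_n$ on the boundary circle and $\|Q_n\|=1$. Then $\|S'Q_n\|\ge|z_n|-1-o(1)$, so a further subsequence has a nonzero weak limit. By (20), this limit is an eigenvector of $e^{-\bar A}$ with eigenvalue on the circle, which is impossible.

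The eigenvector of $\bar A$ is an approximate null vector of $e^\sigma-M^n$. By Lemma 1, $M^n$ has an eigenvalue in the disc. One of its $n$-th roots, $z_0$, is an eigenvalue of $M$, and

$$\frac{\ln|z_0|}{T}>\frac{1}{6b^2\,nT}=(1+o(1))\,\frac{gW^2}{3b^2}.$$

Lemma 2 completes the proof of Theorem 2. ∎

## V. Couette–Taylor flow.

### A. Set-up and result.

Let the cylinders have radii $1$ and $R>1$, with the outer one at rest, and let $f=0$. The laminar flow is

$$u=r\,\Theta(r,t)\,e_\theta,\qquad \Theta=\tfrac12\gamma(t)\,(R^{-2}-r^{-2}).$$

Its shear rate is $\gamma/r^2$. The tensor $C$ is given by (10) with $\gamma$ replaced by $\gamma/r^2$ and $(x,y)$ by $(\theta,r)$. The total shear stress is proportional to $r^{-2}$, so this is an exact periodic solution. It satisfies (H) for some $B$.

We consider planar disturbances. They are also exact disturbances of the flow between infinite cylinders.

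**Theorem 3.** *Let $g>0$, let $\gamma$ be as in Theorem 2, and let $R>1$ be arbitrary. There are $m_0$ and $\epsilon_0>0$ with the following properties.*

*(a) For every integer $m$ with $|m|\ge m_0$, the linearized equations have a Floquet mode proportional to $e^{im\theta}$ whose growth rate exceeds $gW^2/(4b^2)$.*

*(b) For every $m\ge m_0$ there are arbitrarily small smooth real disturbances $D(0)$, containing only the wavenumbers $\pm m$, for which no smooth solution of the nonlinear equations keeps $\|D(t)\|_{W^{1,\infty}}\le\epsilon_0$ for all $t\ge0$.*

### B. Proof.

By complex conjugation we may take $m>0$. Let $M_m$ be the period map for wavenumber $m$. All constants below are independent of $m$, and $\|M_m\|\le K$.

#### 1. Reduction to the wall pressure.

The Cartesian components of $w$ have wavenumbers $m\pm1$. A Neumann eigenfunction with wavenumber $m'$ has eigenvalue at least $m'^2/R^2$. Thus $P_{\ell_0}w$ and $P_{\ell_0}q$ vanish for large $m$.

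The harmonic functions of wavenumber $m$ are spanned by $r^{-m}e^{im\theta}$ and $r^me^{im\theta}$. Let $a=(a_1,a_2)$ be the inner products of $q$ with these two functions, normalized. They become orthogonal as $m\to\infty$, so $\|h\|^2\le2|a|^2$ for large $m$.

Apply Theorem 1 to real and imaginary parts, and extend it to $L^2$ data by density. For a fixed large integer $n$,

$$\|M_m^nD\|\le\tfrac12\|D\|+K\|a[D]\|_{L^2(0,nT)}, \tag{21}$$

where $a[D]$ belongs to the solution starting from $D$. Factoring $z^n-M_m^n$ gives

$$\|D\|\le K\|(z-M_m)D\|+K\|a[D]\|_{L^2(0,nT)},\qquad|z|\ge1. \tag{22}$$

The map $D\mapsto a[D]$ is compact: if $D\rightharpoonup0$, then $a(t)\to0$ pointwise and boundedly. So $z-M_m$ is semi-Fredholm for $|z|\ge1$. It is invertible for large $z$, and hence has index zero.

#### 2. The limit at each wall.

At the wall $r=r_i$, with $r_1=1$ and $r_2=R$, use the coordinates $x=m\theta$ and $y=m|r-r_i|/r_i$. Take components along $e_\theta$ and along the normal pointing into the fluid. Multiply $D$ and $q$ by $m^{-1/2}$, and $w$ by $m^{1/2}/r_i$. Finally, multiply all fields by $e^{im\vartheta_i(t)}$, where $\vartheta_i=\int_0^t\Theta(r_i,s)\,ds$.

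The original and rescaled norms of $D$ are uniformly equivalent. On bounded $y$-intervals they become proportional as $m\to\infty$.

**Lemma 4.** *Let $m\to\infty$ with $D_m(0)$ bounded, and let the rescaled data at wall $i$ converge weakly. Then, for each $t$, the rescaled solutions converge weakly to the solution of the flat problem with the limiting data. The shear rate is $\gamma$ for $i=1$ and $-\gamma/R^2$ for $i=2$. Moreover, $e^{im\vartheta_i}a_i(t)$ tends to a fixed multiple of $\int_0^\infty qe^{-y}dy$, where $q$ is the limiting pressure.*

*Proof.* By (5) and $\|w\|\le K\|\nabla w\|/m$, the rescaled $D$ and $q$ are bounded in $L^2$, and $w$ in $H^1$, on bounded time intervals.

In polar components the rotation of the basis cancels the rigid-rotation part of $\nabla u$. This leaves

$$\mathcal L_uD=im\Theta D-\gamma r^{-2}\big[(e_\theta\otimes e_r)D+D(e_r\otimes e_\theta)\big].$$

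The phase factor replaces $m\Theta$ by $m[\Theta(r,t)-\Theta(r_i,t)]$. This tends, locally uniformly in $y$, to the stated shear rate times $y$. The tensor $C$ tends to its wall value. The term $w\cdot\nabla C$ and all remaining curvature terms carry a factor $1/m$.

Equation (4) bounds $\partial_tD$ on compact $y$-intervals. So a subsequence converges weakly at every $t$. Its limit solves the flat problem, whose solution is unique, and thus the whole sequence converges.

The rescaled normalized harmonic function converges strongly to a multiple of $e^{-y}$. This gives the last assertion. ∎

Let $M^{(1)}$ and $M^{(2)}$ be the period maps of the two flat problems. Place compactly supported data next to one wall, and let $m\to\infty$ in (21). By Lemma 4 and weak lower semicontinuity, (21) holds for $M^{(i)}$, with $a$ replaced by its limit. By density it holds for all data.

So $z-M^{(i)}$ is also Fredholm of index zero for $|z|\ge1$, and the eigenvalues there are isolated. With $z_0$ from Theorem 2, choose

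$$\exp\big(gW^2T/4b^2\big)<\rho<|z_0|$$

so that neither $M^{(1)}$ nor $M^{(2)}$ has an eigenvalue of modulus $\rho$.

#### 3. Instability of every short wave.

We first show that, for all large $m$,

$$\|(z-M_m)^{-1}\|\le K\qquad\text{on }|z|=\rho. \tag{23}$$

If this fails, there are $m\to\infty$, $|z_m|=\rho$ and $\|D_m\|=1$ with $(z_m-M_m)D_m\to0$. Pass to a subsequence on which the rescaled data converge weakly at both walls, and the numbers $z_me^{im\vartheta_i(T)}$ converge.

By Lemma 4, each weak limit is either zero or an eigenvector of $M^{(i)}$ with eigenvalue of modulus $\rho$. So both limits are zero. Then $a[D_m]\to0$ in $L^2(0,nT)$, which contradicts (22). This proves (23).

Now suppose that, for infinitely many $m$, $M_m$ has no eigenvalue in $|z|>\rho$. Its resolvent is then holomorphic in $|z|\ge\rho$ and vanishes at infinity. By the maximum principle, (23) holds in this whole region.

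Let $F$ be compactly supported data for the flat problem, and let $F_m$ be its copy next to the inner wall. Solve

$$\big(z_0-e^{im\vartheta_1(T)}M_m\big)D_m=F_m.$$

The $D_m$ are bounded. By Lemma 4, a weak limit satisfies $(z_0-M^{(1)})D=F$.

Thus $z_0-M^{(1)}$ has dense range. Being Fredholm of index zero, it is invertible. This contradicts Theorem 2 and proves (a).

#### 4. Nonlinear instability.

The axisymmetric mode is stable. For it, $w=w_\theta(r)e_\theta$. With $s=r\partial_r(w_\theta/r)$, the linearized equations are

$$(\partial_t+1)D_{rr}=0,\qquad(\partial_t+1)D_{r\theta}=\gamma r^{-2}D_{rr}+s,\qquad(\partial_t+1)D_{\theta\theta}=2\gamma r^{-2}D_{r\theta}+2sC_{r\theta}.$$

Testing (3) with $w$ gives $\int sD_{r\theta}\le0$. Estimating the three equations in turn gives $\|D(t)\|\le K(1+t)^2e^{-t}\|D(0)\|$.

Consider the space of disturbances containing only the wavenumbers $0$ and $|m|\ge m_0$. By (23), the period map has no spectrum on $|z|=\rho$ in this space. The spectral projections split $D=D_++D_-$ and preserve wavenumbers. In an equivalent norm $|\cdot|$, the period map expands $D_+$ by at least a factor $\rho_+>\rho$. It multiplies $|D_-|$ by at most $\rho_-<\rho$.

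By (a) and density, the open cone $|D_+|>|D_-|$ contains smooth real data with wavenumbers $\pm m$, together with all their small positive multiples. By uniqueness, the nonlinear solution keeps their $m$-fold symmetry, so it stays in our space.

The nonlinear equation (4) differs from the linearized one by the term $-\mathcal L_wD$. By (5), the norm of this term is at most $K\|D\|_{W^{1,\infty}}\|D\|$. If $\|D\|_{W^{1,\infty}}\le\epsilon_0$ for all time, each period therefore acts as the linear map, up to an error of at most $K\epsilon_0|D|$.

For small $\epsilon_0$, independent of $m$, the cone is then preserved, and $|D_+|$ grows at least by the factor $\rho>1$ in each period. This contradicts the boundedness of $D$ and proves (b). ∎

### C. Discussion.

The modes of Theorem 3 grow although $P_\ell w=P_\ell q=0$ for large $m$. Hence $h$ cannot be removed from the linearized estimate (6), however small $\ell$ is. The linearized CT problem has no finite set of determining modes. By (22), every growing short wave carries a harmonic pressure, and this pressure is confined to wall layers of thickness of order $1/m$.

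The proof also suggests a mechanism. In the bulk, polymer tension damps a disturbance, as the sign in Section III.B shows. Near a wall the no-slip condition adds the second term of (13), and for $y'<y\ll1$ the kernel becomes approximately $-(y-y')$. Stress at one level then reinforces stress farther from the wall. The modulation limits the range of this coupling, and the weak return coupling $\varepsilon(y)$ closes the loop. Hoop stress plays no role.

## VI. Concluding remarks.

Within the Oldroyd-B model, the suggestion of [3] that elastic flows may lack a smallest scale has a two-part answer.

In the bulk, a regular flow has a determining length $\ell_0$ at every Weissenberg number, although the stress does not diffuse. This is a rigorous form of the slaving of small scales assumed in [4].

At a no-slip wall, the range of unstable scales can be infinite, for any gap ratio and however dilute the solution is. So the wall layer is not stable under all shear histories, and the model has no general dissipation length.

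These results have limits. Theorem 1 is conditional on (H). That hypothesis excludes flows in which the measured power-law spectra continue to infinite wavenumber, and we do not derive the spectral exponent.

Theorems 2 and 3 need no regularity hypothesis, but they concern modulated driving, with a shear rate that is large and reverses sign. We have not estimated $b$, $\delta$, $W_0$ or $m_0$, and we do not claim that the instability is experimentally accessible. Nor do we prove that it leads to chaos. Whether the fluctuating wall shear of steadily driven elastic turbulence excites the same modes remains open. Lemma 2 gives a one-dimensional equation in which a recorded planar wall-shear history could be tested.
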